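\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\opL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\dist}{\operatorname{dist}}

\title{Degree-Independent Stability and Optimal Stencil Size\\ for RBF Finite Difference Methods on Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the square, row-sparse RBF-FD method on $\Sph^d$, built from a fixed surface spline $r^\beta$ and spherical harmonics of degree $L$, is stable with a constant independent of both the fill distance and $L$. This holds on all quasi-uniform node sets, for every invertible second order elliptic operator with smooth coefficients. For overlapped RBF-FD, $\mathcal O(L^d)$ nodes per stencil suffice, which is optimal. With one stencil per node, $\mathcal O(L^{d+d^2/\beta})$ suffice. We deduce exponential convergence for analytic solutions, accurate computation of a fixed fraction of the spectrum, and absence of pollution for the high frequency Helmholtz equation.
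\end{abstract}

\section{Introduction}
RBF-FD methods discretize a differential operator on scattered nodes by differentiating kernel interpolants built on small sets of neighboring nodes, the \emph{stencils}. In the form now in common use, each interpolant combines translates of a surface spline $r^\beta$ with the space $\Pi_L$ of polynomials of degree at most $L$. The kernel is kept fixed, and accuracy is gained by raising $L$.

Consider an elliptic equation $\opL u=f$ on the sphere $\Sph^d$, and a quasi-uniform set $X$ of $N$ nodes with fill distance $h$. The method produces a square system
$$\M\tilde u=f|_X$$
with at most $n$ nonzero entries in each row, where $n$ is the stencil size.

\paragraph{Stability and convergence}
The main theoretical difficulty is to bound $\M^{-1}$. Erb, Hangelbroek, Narcowich, Rieger and Ward \cite{EHNRW} did this for $\opL=\alpha-\Delta$ on $\Sph^2$, with a bound that grows like a power of $1/h$. They treat full stencils, and a dense matrix built from local Lagrange functions. Hangelbroek, Rieger and Wright \cite{HRW} control the spectrum of a sparse version of the latter matrix for operators commuting with $\Delta$, and give numerical evidence for RBF-FD itself. Error bounds are also known for oversampled methods \cite{Dav,TLH,HNW25}. Uniform stability of the square RBF-FD system is listed as open in \cite[Section 5]{KP}. None of these works gives bounds that are uniform in $L$.

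\paragraph{Sparse systems}
The question of how sparse $\M$ may be for a given rate of convergence is raised in \cite{EHNRW}. The local interpolants are unique only if $n\ge\dim\Pi_L\sim L^d$. Experiments have led to the rule that about twice this number is enough at every degree \cite{BFFB,Sh}.

The usual theory does not explain this rule even at the level of consistency. Norming set arguments \cite[Chapter 3]{Wend} need stencils of radius $\sim L^2h$, so $n\sim L^{2d}$. The obstacle is real: a polynomial of degree $L$ that is bounded at $KL$ equispaced points can be exponentially large in $L/K$ between them \cite{CR}.

\paragraph{Focus of this paper}
We study stability when both $h$ and $L$ vary, for the two standard ways of assembling $\M$.

\smallskip
\emph{Classical stencils.} Every node has its own stencil, formed by its $n$ nearest neighbors.

\smallskip
\emph{Overlapped stencils.} One local interpolant supplies the rows for a whole group of nodes in the inner part of its stencil. Shankar \cite{Sh} introduced this to lower the cost of high degrees; see also \cite{Mir}.

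\paragraph{Main contributions}
Fix $\beta>2$. Theorem \ref{T:main} and Corollary \ref{C:nn} show that
$$\|\M^{-1}\|_{2\to2}\le C,\qquad \|\M\|_{2\to2}\le Ch^{-2},$$
with $C$ independent of $h$, $L$ and $n$, provided that $n\le cN$ and
$$n\ge CL^{d}\ \ \text{(overlapped)},\qquad n\ge CL^{d+d^2/\beta}\ \ \text{(classical)}.$$
No oversampling or stabilization is added. For overlapped stencils this proves the empirical rule up to the value of the constant, and it has three consequences.
\begin{itemize}
\item The error is $\mathcal O(h^{L-1})$ for smooth solutions. For analytic solutions it is $\mathcal O(\exp(-cN^{1/d}))$ when $L$ is increased with $N$ (Theorem \ref{T:conv}).
\item A fixed fraction of the eigenvalues of the discrete Laplacian are within $2^{-L}$ of the true ones, with the right multiplicities, once $L\ge C\log N$ (Theorem \ref{T:helm}).
\item The equation $-\Delta u-k^2u=f$ is solved without pollution using $N\sim k^d$ nodes and $n\sim(\log k)^d$ (Theorem \ref{T:helm}).
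\end{itemize}
We do not compute the constants, so the factor two in the rule is not established. For classical stencils the loss $L^{d^2/\beta}$ is an arbitrarily small power when $\beta$ is large, but we do not know whether it can be removed. Boundaries are not treated.

The proof shows that in the interior of a stencil the polynomial part of the interpolant oscillates slowly on the scale $h$, whatever it does near the edge. The spline part then almost cancels it. Several ingredients have known precedents. Lemma \ref{L:interior} is a scattered, multivariate counterpart of a theorem of Rakhmanov \cite{Rak}, proved with fast decreasing polynomials \cite{IT}. The interplay of the two parts of the interpolant was studied by Bayona \cite{Bay}. Reading collocation as a Galerkin method in a higher Sobolev norm is due to Arnold and Wendland \cite{AW}; see \cite{PT} for spheres. Lemma \ref{L:decay} is a variant of the energy decay argument in \cite{HNW10}, and the frequency splitting in Theorem \ref{T:helm} is modeled on \cite{MS}.

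\paragraph{Overview}
Section 2 collects facts about the sphere and surface splines. Section 3 defines $\M$ and proves two estimates for polynomials on a stencil. Section 4 treats full stencils. Section 5 compares local with full stencils and proves the stability theorem. Section 6 contains the error analysis.

\section{Background on kernel methods}
Constants $C,c>0$, and those implied by $\lesssim$ and $\sim$, may depend on $d$, the kernel, the operator, the Sobolev indices involved, and the parameters $\rho,\gamma$ introduced below. They are otherwise independent of the nodes and stencils, and they never depend on $L$.

\subsection{The sphere}
Let $d\ge2$, and let $B(z,r)\subset\Sph^d$ be the open geodesic cap. The eigenspaces $\mathcal H_\ell$ of $-\Delta$ have eigenvalues $\lambda_\ell=\ell(\ell+d-1)$. Let $\Pi_\Lambda=\bigoplus_{\ell\le\Lambda}\mathcal H_\ell$, with orthogonal projector $P_\Lambda$. Its elements are the restrictions of polynomials of degree at most $\Lambda$, and on great circles they are trigonometric polynomials of that degree. We use the inequalities of Bernstein, Nikolskii and Jackson \cite{DX}: for $p\in\Pi_\Lambda$ and smooth $\psi$,
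\begin{gather*}
\|\nabla^jp\|_\infty\lesssim(1+\Lambda)^j\|p\|_\infty,\qquad
\|p\|_\infty\lesssim(1+\Lambda)^{d/2}\|p\|_{L_2},\\
\inf_{p\in\Pi_\Lambda}\|\psi-p\|_\infty\lesssim(1+\Lambda)^{-2j}\|\Delta^j\psi\|_\infty .
\end{gather*}

\paragraph{Sobolev spaces}
Write $(\cdot,\cdot)$ for the $L_2$ pairing. For $t\in\R$ and $0<r\le1$, the space $H^t$ carries the norms
$$\|u\|_t=\|(1-\Delta)^{t/2}u\|_{L_2},\qquad |u|_{t,r}=\|(1-r^2\Delta)^{t/2}u\|_{L_2}.$$
For $t\ge0$ the second norm increases with $r$, and $|u|_{t,r}\sim\|u\|_0+r^t\|u\|_t$.

A \emph{cutoff at scale} $R\le1$ is a smooth function $0\le\psi\le1$ with $\|\nabla^j\psi\|_\infty\le C_jR^{-j}$ for all $j$. If the $\psi_i$ are such cutoffs and no point lies in more than $\omega$ of their supports, then
\begin{equation}\label{mult}
\sum_i|\psi_iu|_{t,r}^2\lesssim\omega\,|u|_{t,r}^2\qquad(t\ge0,\ r\le R).
\end{equation}
This is Leibniz's rule for integer $t$, and follows by interpolation for other $t$.

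\paragraph{Point sets}
Let $X=\{x_1,\dots,x_N\}$ have fill distance $h\le1$ and separation radius $q$, with $h/q\le\rho$. Then $\#(X\cap B(z,r))\sim(r/h)^d$ for $2h\le r\le\pi$. For $Y\subset X$ put
$$\|v\|_Y^2=h^d\sum_{x\in Y}|v(x)|^2 .$$
The Marcinkiewicz--Zygmund inequalities \cite{MNW}, \cite[Chapter 5]{DX} state that, for some $c_*>0$ and all $p\in\Pi_\Lambda$,
\begin{equation}\label{MZ}
\|p\|_X\lesssim(1+\Lambda h)^{d/2}\|p\|_0,\qquad\text{and}\qquad\|p\|_0\lesssim\|p\|_X\ \text{ if }\Lambda h\le c_* .
\end{equation}
Splitting $u$ into $P_{c_*/h}u$ and dyadic blocks of higher degree gives the sampling inequalities
\begin{equation}\label{samp}
\|u\|_X\lesssim|u|_{t,h},\qquad \|u\|_0\lesssim\|u\|_X+h^t\|u\|_t\qquad(t>d/2).
\end{equation}
By using disjoint bumps at scale $q$, any data $v\in\C^X$ can be extended to a smooth function $\mathcal Ev$ with $|\mathcal Ev|_{t,h}\lesssim\|v\|_X$ for every $t$. A \emph{nodal measure} is a combination $\mu=h^d\sum_jc_j\delta_{x_j}$. It satisfies
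\begin{equation}\label{meas}
|\mu|_{-t,h}\sim\|c\|_X\qquad(t>d/2).
\end{equation}
The upper bound is dual to \eqref{samp}, and the lower bound follows by testing with $\mathcal Ec$.

\subsection{Restricted surface splines}
Fix a real $\beta>2$ and put $m=(\beta+d)/2$, so that $m>1+d/2\ge2$. Let $\phi(x,y)=|x-y|^\beta$, or $|x-y|^\beta\log|x-y|$ if $\beta$ is an even integer. For $\ell>\beta/2$, its eigenvalue on $\mathcal H_\ell$ is a fixed nonzero multiple of $1/\sigma(\ell)$, where
$$\sigma(t)=\frac{\Gamma(t+d/2+m)}{\Gamma(t+d/2-m)};$$
see \cite{BH}. We modify $\sigma$ below the first integer exceeding $\beta/2$, so that it is smooth and positive on $[0,\infty)$. By Stirling's formula, $\sigma(t)\sim(1+t)^{2m}$ and $|\sigma^{(j)}(t)|\le C_j(1+t)^{2m-j}$.

Let $A$ act on $\mathcal H_\ell$ as multiplication by $\sigma(\ell)$, and put $A_h=h^{2m}A$. Then $(Au,u)\sim\|u\|_m^2$, and $A$ is a pseudodifferential operator with principal symbol $|\xi|^{2m}$ \cite[Chapter XII]{Tay}. The kernel $\varPhi$ of $A^{-1}$ is positive definite. It differs from a multiple of $\phi$ only in degrees $\ell\le\beta/2$. The space
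$$S(X)=\operatorname{span}\{\varPhi(\cdot,x_j):x_j\in X\}$$
consists of those $s$ for which $As$ is a nodal measure. Since $m-1>d/2$, we have $S(X)\subset H^{m+1}\subset C^2$. Let $I_Xv\in S(X)$ denote the interpolant of $v$.

The operator $A$ is in general not local, but it is nearly so.

\begin{lemma}\label{L:A}
(i) If $u\in L_2$ vanishes within distance $r$ of an open set $B$, then $|Au|\lesssim T_r|u|$ on $B$, where
$$T_rg(x)=\int_{\dist(x,y)\ge r}\frac{g(y)\,dy}{\dist(x,y)^{d+2m}},\qquad\|T_rg\|_0\lesssim r^{-2m}\|g\|_0 .$$
(ii) If $\psi$ is a cutoff at scale $R\ge h$, then $\bigl|[A_h,\psi]u\bigr|_{1-m,h}\lesssim(h/R)\,|u|_{m,h}$.
\end{lemma}

\begin{proof}
A smooth dyadic partition gives $A=\sum_{j\ge0}A_j$, where $A_0$ involves only degrees $\ell\le2$, and $A_j$ only degrees $2^{j-1}\le\ell\le2^{j+1}$ for $j\ge1$. By the localization of smoothly filtered kernels \cite{NPW}, the kernel of $A_j$ is bounded by
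$$C_k2^{j(2m+d)}\bigl(1+2^j\dist(x,y)\bigr)^{-k}$$
for every $k$. Summation over $j$ and Schur's test give (i). Schur's test also gives $\|[A_j,\psi]\|_{L_2\to L_2}\lesssim2^{(2m-1)j}/R$.

Suppose $2^jh>1$, and let $Q_j$ project onto the degrees $2^{j-2}\le\ell\le2^{j+2}$. Then
$$[A_j,\psi]-Q_j[A_j,\psi]Q_j=A_j\psi(1-Q_j)-(1-Q_j)\psi A_j .$$
The right side does not change when an element of $\Pi_{2^{j-2}}$ is subtracted from $\psi$, since multiplication by such an element shifts degrees by at most $2^{j-2}$. By Jackson's inequality its norm is $\lesssim2^{2mj}(2^jR)^{-2m-1}$. The sum of these bounds over $2^jh>1$ is $\lesssim h^{1-2m}/R$. Hence
\begin{align*}
|([A_h,\psi]u,v)|&\lesssim\frac hR\Bigl(\|u\|_0\|v\|_0+\sum_{2^jh>1}(2^jh)^{2m-1}\|Q_ju\|_0\|Q_jv\|_0\Bigr)\\
&\lesssim\frac hR\,|u|_{m,h}|v|_{m-1,h}. \qedhere
\end{align*}
\end{proof}

\section{The RBF-FD matrix and its stencils}
Let
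$$\opL u=-\operatorname{div}(a\nabla u)+a_1\cdot\nabla u+a_0u$$
have smooth coefficients, with $a$ real, symmetric and positive definite. We assume that $\opL$ is injective, so that $\|u\|_2\lesssim\|\opL u\|_0$. By \eqref{samp},
\begin{equation}\label{Lsamp}
\|\opL u\|_X\lesssim h^{-2}|u|_{t,h}\qquad(t>2+d/2).
\end{equation}

\subsection{Local stencils}\label{SS:stencils}
Fix $\gamma\ge2$. Throughout, $L\ge\max(2,m-1)$ is an integer and $Lh\le R\le1/(2\gamma)$. A \emph{stencil system} consists of centers $z_i$, stencils $\Upsilon_i$, and a partition of $X$ into sets $Z_i$, such that
$$Z_i\subset B(z_i,R/2),\qquad X\cap B(z_i,R)\subset\Upsilon_i\subset X\cap B(z_i,\gamma R).$$
Its \emph{overlap} $\omega$ is the largest number of caps $B_i^*=B(z_i,2\gamma R)$ with a common point. We put
$$\delta=R/L,\qquad K=\delta/h,\qquad\text{so that}\quad R=KLh\quad\text{and}\quad h\le1/K.$$
The length $\delta$ is the scale on which $\Pi_L$ oscillates inside a stencil.

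The local interpolant $I_iv$ agrees with $v$ on $\Upsilon_i$ and has the form
\begin{equation}\label{local}
I_iv=\tau+p,\qquad\tau=\sum_{x_k\in\Upsilon_i}c_k\varPhi(\cdot,x_k),\qquad p\in\Pi_L,
\end{equation}
where $\sum_kc_kp'(x_k)=0$ for all $p'\in\Pi_L$. It exists and is unique if no nonzero element of $\Pi_L$ vanishes on $\Upsilon_i$. Since $L\ge\beta/2$, using $\phi$ in place of $\varPhi$ gives the same interpolant. The \emph{RBF-FD matrix} is defined by
$$(\M v)(x_j)=(\opL I_iv)(x_j),\qquad x_j\in Z_i .$$
For a function $u$ we write $\M u$ for $\M(u|_X)$. If $v=u|_X$ with $u\in H^m$, the side conditions give $(A\tau,\tau)=(A\tau,u)$, and therefore
\begin{equation}\label{minnorm}
\|\tau\|_m\lesssim\|u\|_m .
\end{equation}

Suppose that $\Upsilon_i$ consists of the $n$ nodes nearest to $z_i$, where $CL^d\le n\le cN$. Counting nodes in caps shows that the conditions on $\Upsilon_i$ hold with $R\sim hn^{1/d}$ and $\gamma=\gamma(d,\rho)$. Thus $K\sim n^{1/d}/L$. The two methods of the introduction are the following.
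\begin{itemize}
\item \emph{Classical:} $z_j=x_j$ and $Z_j=\{x_j\}$. Then $\omega\lesssim n$.
\item \emph{Overlapped:} the centers form a maximal $R/2$-separated subset of $X$, and each node is assigned to a nearest center. Then $\omega\lesssim1$.
\end{itemize}

\subsection{Spherical harmonics on a stencil}
The first estimate is a standard approximation result, with the dependence on $L$ made explicit.

\begin{lemma}\label{L:jackson}
Let $1\le k_0\le k$ be integers with $k_0\le L+1$. Let $\chi$ be a cutoff at scale $R$ supported in $B^*=B(z,2\gamma R)$. For every $u\in H^k$ there is $p\in\Pi_L$ with
$$|\chi(u-p)|_{k,\delta}\lesssim\sum_{j=k_0}^k\delta^j\|u\|_{H^j(B^*)} .$$
\end{lemma}

\begin{proof}
For $g\in H^k$ on the unit ball of $\R^d$, there is a polynomial $p$ of degree $L$ with $\|g-p\|_{H^j}\lesssim L^{j-k}\|g\|_{H^k}$ for $0\le j\le k$. Indeed, extend $g$ with support in $|y|<3/2$, substitute $y_i=2\cos\theta_i$, and truncate the cosine series at total degree $L$, as in \cite{BS}. Apply this after subtracting from $g$ its Bramble--Hilbert polynomial of degree $k_0-1$. The result is
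$$\sum_{j=0}^kL^{-j}\|\nabla^j(g-p)\|_{L_2}\lesssim\sum_{j=k_0}^kL^{-j}\|\nabla^jg\|_{L_2}.$$
Orthogonal projection onto $z^\perp$ maps $B^*$ onto a ball of radius $\sin(2\gamma R)\sim R$. This chart is uniformly smooth because $2\gamma R\le1$, and polynomials of degree $L$ pull back to $\Pi_L$. Rescaling replaces $L^{-j}$ by $\delta^j$, and Leibniz's rule finishes the proof.
\end{proof}

The second estimate controls a polynomial inside a stencil of radius $\mathcal O(Lh)$ by its nodal values.

\begin{lemma}\label{L:interior}
There is $K_1$ such that the following holds for $K\ge K_1$. If $\psi$ is a cutoff at scale $R$ supported in $B(z,3R/4)$, then
$$|\psi p|_{2m,\delta}\lesssim\|p\|_{X\cap B(z,R)}\qquad\text{for all }p\in\Pi_L .$$
In particular, the interpolants \eqref{local} are well defined.
\end{lemma}

\begin{proof}
We multiply $p$ by a polynomial window whose decay beats the growth of $p$, and apply \eqref{MZ} to the product.

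\emph{Growth.} Let $T$ be a trigonometric polynomial of degree $L$, let $r=R/4$, and let $t\in[r/4,r/2]$. Interpolate $e^{iL\theta}T(\theta)$, as a polynomial in $e^{i\theta}$, at the points $t_k=t+kr/(8L)$, $0\le k\le2L$. The $k$th Lagrange polynomial is bounded at $\theta$ by
$$\frac{(|\theta|+r)^{2L}}{(r/(4\pi L))^{2L}\,k!\,(2L-k)!}\le\binom{2L}{k}\bigl(2\pi e(1+|\theta|/r)\bigr)^{2L}.$$
Averaging over $t$ gives
$$|T(\theta)|\le\bigl(C(1+|\theta|/r)\bigr)^{2L}\,r^{-1}\int_{r/4}^r|T(t)|\,dt .$$
Use this with $\theta=0$ on the great circles through a point $x$, and integrate over their directions. This gives $|p(x)|\le C^Lr^{-d/2}\|p\|_{L_2(B(x,r))}$, which bounds $p$ on $B(z,r)$. Now use it on the great circles through $z$. We obtain
\begin{equation}\label{growth}
|p(x)|\le(C\theta/R)^{2L}R^{-d/2}\|p\|_{L_2(B(z,R/2))}\quad\text{if }\theta=\dist(x,z)\ge R .
\end{equation}

\emph{Window.} Let $b\ge40$. Until $b$ is fixed, constants are independent of it. Put $\nu=\lceil b/R\rceil$ and
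$$J(\theta)=\kappa\Bigl(\frac{\sin(\nu\theta/2)}{\nu\sin(\theta/2)}\Bigr)^{2L+2d},\qquad Q(x)=\int_{B(z,7R/8)}J(\dist(x,y))\,dy,$$
where $\kappa$ is chosen so that $J(\dist(x,\cdot))$ has integral one over $\Sph^d$. Then $0\le Q\le1$, and $Q$ is a spherical polynomial of degree at most $(L+d)b/R$.

The quotient in $J$ is at least $2/\pi$ for $\theta\le1/\nu$, so $\kappa\lesssim\nu^d(\pi/2)^{2L+2d}$. Its modulus is at most $\pi/(\nu\theta)$ for all $\theta\le\pi$. Hence $J(\theta)\lesssim\nu^d(5/(\nu\theta))^{2L+2d}$, and
$$\int_{\dist(x,y)\ge t}J(\dist(x,y))\,dy\lesssim\bigl(5/(\nu t)\bigr)^{2L+d}.$$
Taking $t=R/8$ shows that $Q\ge1/2$ on $B(z,3R/4)$ when $b$ is large. Taking $t=\theta/8$ shows that $Q(x)\lesssim(40R/(b\theta))^{2L+d}$ when $\theta=\dist(x,z)\ge R$. For such $x$, \eqref{growth} now gives
$$|p(x)Q(x)|\lesssim(C/b)^{2L}(R/\theta)^dR^{-d/2}\|pQ\|_0 .$$
Squaring and summing over the nodes in dyadic annuli yields
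$$\|pQ\|_{X\setminus B(z,R)}\lesssim(C/b)^{2L}\|pQ\|_0 .$$

\emph{Sampling.} The product $pQ$ has degree $\lesssim b/\delta=b/(Kh)$. If $K/b$ is large enough, \eqref{MZ} gives
$$\|pQ\|_0\lesssim\|pQ\|_X\lesssim\|p\|_{X\cap B(z,R)}+(C/b)^{2L}\|pQ\|_0 .$$
Fix $b$ so that the last term can be absorbed for every $L$, and then fix $K_1$. By Bernstein's inequality, $\psi/(2Q)$ is a cutoff at scale $\delta$. Thus \eqref{mult} and the bound on the degree give
$$|\psi p|_{2m,\delta}\lesssim|pQ|_{2m,\delta}\lesssim\|pQ\|_0\lesssim\|p\|_{X\cap B(z,R)}.$$
\end{proof}

\section{Stability for full stencils}
We begin with a regularity estimate for functions that vanish at the nodes.

\begin{lemma}\label{L:reg}
Let $w\in H^m$ vanish on $X$, and suppose that $A_hw=\mu+F$ with $\mu$ a nodal measure and $F\in H^{1-m}$. Then $|w|_{m+1,h}\lesssim|F|_{1-m,h}$.
\end{lemma}

\begin{proof}
By \eqref{samp}, $|w|_{m,h}^2\lesssim h^{2m}\|w\|_m^2\sim(A_hw,w)=(F,w)$. Hence $|w|_{m,h}\lesssim|F|_{-m,h}$. By \eqref{meas},
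$$|\mu|_{1-m,h}\sim|\mu|_{-m,h}\lesssim|w|_{m,h}+|F|_{-m,h}\lesssim|F|_{1-m,h}.$$
Finally, $|w|_{m+1,h}\lesssim|A_hw|_{1-m,h}+\|w\|_0$.
\end{proof}

Taking $w=\mathcal Ev-I_Xv$ and $F=A_h\mathcal Ev$, we obtain
\begin{equation}\label{IX}
|I_Xv|_{m+1,h}\lesssim\|v\|_X .
\end{equation}

\begin{proposition}\label{P:full}
There is $h_0>0$ such that, for $h\le h_0$ and $s\in S(X)$,
$$\|s\|_*:=\|s\|_2+h^{m-1}\|s\|_{m+1}\lesssim\|\opL s\|_X .$$
\end{proposition}

\begin{proof}
Write $As=h^d\sum_jc_j\delta_{x_j}$. By \eqref{meas}, $\|c\|_X\sim|As|_{1-m,h}\lesssim h^{1-m}\|s\|_{m+1}$. The operator $A\opL$ has the positive principal symbol $|\xi|^{2m}\,\xi\cdot a\xi$, so G{\aa}rding's inequality \cite{Tay} gives
$$\|s\|_{m+1}^2\lesssim|(\opL s,As)|+\|s\|_0^2\le\|\opL s\|_X\|c\|_X+\|s\|_0^2 .$$
Therefore $h^{m-1}\|s\|_{m+1}\lesssim\|\opL s\|_X+h^{m-1}\|s\|_0$. By \eqref{samp} with $t=m-1$,
$$\|s\|_2\lesssim\|\opL s\|_0\lesssim\|\opL s\|_X+h^{m-1}\|s\|_{m+1}.$$
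So $\|s\|_*\lesssim\|\opL s\|_X+h^{m-1}\|s\|_0$, and the last term is absorbed for small $h$.
\end{proof}

\section{Localization and stability for sparse FD matrices}
For $s\in S(X)$, the difference $I_is-s$ vanishes on $\Upsilon_i$. We show that it is nearly a spline, and that this forces it to be small near $Z_i$.

\subsection{Approximate splines}
For a cap $B$, define the \emph{defect}
$$D_B(w)=\inf\bigl\{\|f\|_{L_2(B)}: A_hw-f\text{ agrees in $B$ with a nodal measure}\bigr\}.$$
It is subadditive in $w$, increasing in $B$, and zero on $S(X)$. If $\psi$ is a cutoff equal to one within distance $cR$ of $B$, then Lemma \ref{L:A}(i), applied to $(1-\psi)w$, gives
\begin{equation}\label{defcut}
D_B(\psi w)\le D_B(w)+C(h/R)^{2m}\|w\|_0 .
\end{equation}

\begin{lemma}\label{L:decay}
If $w\in H^{m+1}$ vanishes on $X$, then
$$h^2\|\opL w\|_{X\cap B(z,R/2)}\lesssim D_{B(z,5R/8)}(w)+(h/R)^{2m}|w|_{m,h}.$$
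\end{lemma}

\begin{proof}
Denote the right side by $\varepsilon$, and let $k=\lceil2m\rceil$. Take caps $B_0\supset\dots\supset B_k$ about $z$, with equally spaced radii from $5R/8$ to $R/2$. Let $\psi_j$ be a cutoff at scale $R$, supported in $B_{j-1}$ and equal to one within distance $cR$ of $B_j$. Put $w_0=w$ and $w_j=\psi_jw_{j-1}$. By \eqref{defcut}, $D_{B_j}(w_j)\lesssim\varepsilon$ for all $j$.

If $A_hw_{j-1}=\mu+f$ in $B_{j-1}$, then on the whole sphere
$$A_hw_j=\psi_j\mu+\psi_jf+[A_h,\psi_j]w_{j-1}.$$
Lemmas \ref{L:reg} and \ref{L:A}(ii) give $|w_j|_{m+1,h}\lesssim\varepsilon+(h/R)|w_{j-1}|_{m,h}$. After $k$ steps, $|w_k|_{m+1,h}\lesssim\varepsilon$. Since $w_k=w$ on $B(z,R/2)$, the claim follows from \eqref{Lsamp}.
\end{proof}

Let $\chi_i$ be a cutoff at scale $R$, supported in $B_i^*$ and equal to one on $B(z_i,\gamma R)$. The next lemma distributes the energy of a spline among the stencils. It applies to any subfamily of the caps $B_i^*$, and in particular to a single cap with $\omega=1$.

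\begin{lemma}\label{L:loc}
For $s\in S(X)$ there are $p_i\in\Pi_L$ and numbers $E_i\ge0$ such that the functions $s_i=\chi_i(s-p_i)$ satisfy
$$|s_i|_{m,\delta}\le E_i,\qquad D_{B(z_i,R)}(s_i)\le K^{-2m}E_i,\qquad\sum_iE_i^2\lesssim\omega\,\delta^{2m}\|s\|_m^2 .$$
\end{lemma}

\begin{proof}
Put $s'=P_{1/\delta}s$, $s''=s-s'$ and $e=\delta^m\|s\|_m$. Then $|s''|_{m,\delta}\lesssim e$, and $\delta^t\|s'\|_t\lesssim e$ for each $t\ge m$. Apply Lemma \ref{L:jackson} to $s'$, with $k_0=\lceil m\rceil\le L+1$ and $k=\lceil2m\rceil$, to obtain $p_i$. Together with \eqref{mult}, this gives
$$\sum_i|\chi_i(s'-p_i)|_{2m,\delta}^2+\sum_i|\chi_is''|_{m,\delta}^2\lesssim\omega e^2 .$$
To estimate the defect, write
$$s_i=s+\chi_i(s'-p_i)-s'-(1-\chi_i)s''.$$
The last term vanishes within distance $R$ of $B(z_i,R)$. Put $G=\delta^{2m}(|As'|+T_R|s''|)$. This function does not depend on $i$, and $\|G\|_0\lesssim e$ because $\delta\le R$. Since $A_h=K^{-2m}\delta^{2m}A$, Lemma \ref{L:A}(i) gives
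$$K^{2m}D_{B(z_i,R)}(s_i)\lesssim|\chi_i(s'-p_i)|_{2m,\delta}+\|G\|_{L_2(B_i^*)}.$$
Take $E_i=C\bigl(|\chi_i(s'-p_i)|_{2m,\delta}+|\chi_is''|_{m,\delta}+\|G\|_{L_2(B_i^*)}\bigr)$.
\end{proof}

\subsection{Comparison of local and full stencils}
The degree $L$ does not appear in the following estimates.

\begin{proposition}\label{P:compare}
Let $K\ge K_1$. For all $s\in S(X)$, all $v\in\C^X$ and all $i$,
\begin{align}
\|\M s-\opL s\|_X&\lesssim\sqrt\omega\,K^{-m}\,h^{m-2}\|s\|_m,\label{compare}\\
\|\opL I_iv\|_{Z_i}&\lesssim h^{-2}\|v\|_{\Upsilon_i}.\label{weights}
\end{align}
\end{proposition}

\begin{proof}
Take $p_i,s_i,E_i$ from Lemma \ref{L:loc}, and fix $i$. Since $s=p_i+s_i$ on $B(z_i,\gamma R)$, we have $I_is=p_i+I_is_i$. Let $\tau\in S(X)$ be the kernel part of $I_is_i$. By \eqref{minnorm}, $\delta^m\|\tau\|_m\lesssim E_i$.

Apply Lemma \ref{L:loc} to $\tau$ and the single cap $B_i^*$. This gives a function $\tau_i$ which differs from $\tau$ on $B(z_i,\gamma R)$ by an element of $\Pi_L$. The function $g=\tau_i-s_i$ satisfies
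$$|g|_{m,\delta}\lesssim E_i,\qquad D_{B(z_i,R)}(g)\lesssim K^{-2m}E_i .$$
Collecting the polynomial terms, we find $p\in\Pi_L$ with
$$I_is-s=g+p\quad\text{on }B(z_i,\gamma R).$$
In particular $p=-g$ on $\Upsilon_i$, so \eqref{samp} gives $\|p\|_{\Upsilon_i}\lesssim|g|_{m,h}\lesssim E_i$.

Let $\psi$ be a cutoff at scale $R$, supported in $B(z_i,3R/4)$ and equal to one on $B(z_i,11R/16)$. Lemma \ref{L:interior} gives $|\psi p|_{2m,\delta}\lesssim E_i$, and hence $\|A_h(\psi p)\|_0\lesssim K^{-2m}E_i$. The function
$$w=\psi\,(I_is-s)=\psi g+\psi p$$
vanishes on all of $X$, and $|w|_{m,h}\le|w|_{m,\delta}\lesssim E_i$. By \eqref{defcut} and $h/R\le1/K$, we also have $D_{B(z_i,5R/8)}(w)\lesssim K^{-2m}E_i$. Lemma \ref{L:decay} now yields
\begin{equation}\label{patch}
\|\opL(I_is-s)\|_{Z_i}\lesssim h^{-2}K^{-2m}E_i .
\end{equation}
Squaring, summing over $i$ and using $\delta=Kh$ proves \eqref{compare}.

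For \eqref{weights} we may assume that $v$ vanishes outside $\Upsilon_i$. Apply \eqref{patch} to $s=I_Xv$, using Lemma \ref{L:loc} for the single cap $B_i^*$. Its right side is then $\lesssim h^{m-2}\|s\|_m$. By \eqref{Lsamp} and \eqref{IX}, both this quantity and $\|\opL s\|_X$ are $\lesssim h^{-2}\|v\|_X$.
\end{proof}

\begin{theorem}\label{T:main}
There is $C_0\ge1$, depending only on $d,\beta,\rho,\gamma$ and $\opL$, with the following property. For every degree $L\ge\max(2,m-1)$ and every stencil system with
\begin{equation}\label{cond}
K^{2m}\ge C_0\,\omega,
\end{equation}
the matrix $\M$ is well defined and invertible, and
$$\|v\|_X+\|I_Xv\|_*\lesssim\|\M v\|_X\lesssim h^{-2}\|v\|_X\qquad(v\in\C^X).$$
If $d\le3$, then also $\|\M^{-1}\|_{\infty\to\infty}\lesssim1$. The implied constants depend on the same parameters as $C_0$.
\end{theorem}

\begin{proof}
For large $C_0$, condition \eqref{cond} implies $K\ge K_1$ and $h\le1/K\le\min(h_0,1/2)$. Let $s=I_Xv$. Since $t^m\le t^2+t^{m+1}$ for $t\ge0$, we have $h^{m-2}\|s\|_m\le\|s\|_*$. Propositions \ref{P:full} and \ref{P:compare} give
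$$\|s\|_*\lesssim\|\opL s\|_X\lesssim\|\M v\|_X+C_0^{-1/2}\|s\|_* .$$
For large $C_0$ the last term is absorbed. By \eqref{samp}, $\|v\|_X\lesssim\|s\|_*$. The upper bound on $\M$ follows from \eqref{compare}, \eqref{Lsamp} and \eqref{IX}. If $d\le3$, then $\|s\|_\infty\lesssim\|s\|_2\lesssim\|\M v\|_X\lesssim\max_X|\M v|$.
\end{proof}

\begin{corollary}\label{C:nn}
There are $C_1,c_1>0$ such that Theorem \ref{T:main} applies to stencils of $n\le c_1N$ nearest neighbors whenever
$$n\ge C_1L^d\ \ \text{(overlapped)},\qquad n\ge C_1L^{d+d^2/\beta}\ \ \text{(classical)}.$$
The first condition is optimal up to the constant.
\end{corollary}

\begin{proof}
Recall from Section \ref{SS:stencils} that $K\sim n^{1/d}/L$. In the overlapped case $\omega\lesssim1$. In the classical case $\omega\lesssim n$, so \eqref{cond} follows from $n^{\beta/d}\ge CL^{\beta+d}$. If $n<\dim\Pi_L\sim L^d$, the local systems are singular.
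\end{proof}

\section{Error analysis for the sparse RBF-FD method}
We assume \eqref{cond} throughout this section. Since $I_i$ reproduces $\Pi_L$, estimate \eqref{weights} shows that, for $u\in C^2$ and any $p_i\in\Pi_L$,
\begin{equation}\label{cons}
\|\M u-\opL u\|_X^2\lesssim\sum_i\Bigl(h^{-4}\|u-p_i\|_{\Upsilon_i}^2+\|\opL(u-p_i)\|_{Z_i}^2\Bigr).
\end{equation}

\subsection{Algebraic and exponential convergence}
Let $0<r_0\le1$. We call $u$ \emph{$(r_0,U)$-analytic} if, for every $z\in\Sph^d$, the function $y\mapsto u(y+\sqrt{1-y\cdot y}\,z)$, defined for $y\in z^\perp$ with $|y|<r_0$, extends holomorphically to the complex ball $|y|<r_0$ with modulus at most $U$. By compactness, every real analytic function has this property for some $r_0$ and $U$.

\begin{theorem}\label{T:conv}
Let $\opL u=f$ and $\M\tilde u=f|_X$.

(i) If $u\in H^k$ for an integer $k>2+d/2$, then
$$\|u-\tilde u\|_X\lesssim\|\M u-\opL u\|_X\le C_k\sqrt\omega\,h^{-2}(Kh)^{\min(k,L+1)}\|u\|_k .$$

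(ii) If $u$ is $(r_0,U)$-analytic and $4\gamma R\le r_0$, then
$$\|u-\tilde u\|_X\lesssim\|\M u-\opL u\|_X\lesssim\sqrt\omega\,h^{-2}(2\gamma R/r_0)^{L+1}\,U .$$
\end{theorem}

\begin{proof}
In both cases the first inequality is Theorem \ref{T:main}.

For (i), take $p_i$ from Lemma \ref{L:jackson} with $k_0=\min(k,L+1)$. By \eqref{samp} and \eqref{Lsamp}, the $i$th term of \eqref{cons} is $\lesssim h^{-4}|\chi_i(u-p_i)|_{k,\delta}^2$. The sum is $\lesssim\omega h^{-4}\delta^{2k_0}\|u\|_k^2$.

For (ii), let $p_i$ be the Taylor polynomial of degree $L$ in the chart at $z_i$. The homogeneous term of degree $j$ in the Taylor series is bounded by $U(|y|/r_0)^j$. So $|u-p_i|\le2U(2\gamma R/r_0)^{L+1}$ on the complex ball $|y|\le2\gamma R$. By Cauchy's estimates, $\opL(u-p_i)$ obeys the same bound on $Z_i$, up to a factor $CR^{-2}\le Ch^{-2}$. It remains to note that $h^d\sum_i\#\Upsilon_i\lesssim\omega$.
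\end{proof}

For overlapped stencils with $n=\lceil C_1L^d\rceil$, both $K$ and $\omega$ are bounded. Part (i) then gives order $L-1$ for smooth solutions. For analytic solutions, the choice $L\sim\log N$ gives the error $\mathcal O(N^{-c\log N})$ with $n\sim(\log N)^d$, the size used in \cite{EHNRW} for a fixed algebraic order. The choice $L=\lfloor cr_0N^{1/d}\rfloor$, in which a stencil holds a fixed fraction of the nodes, gives the error $\mathcal O(\exp(-c'N^{1/d}))$, with $c'>0$ depending on $r_0$.

\subsection{Eigenvalues and the high frequency Helmholtz equation}
Let $\M_0$ be the RBF-FD matrix of $-\Delta$. The matrix of $-\Delta-\zeta$ is then $\M_0-\zeta$. Put $\eta(\zeta)=\min_\ell|\zeta-\lambda_\ell|$, so that the exact resolvent has norm $1/\eta(\zeta)$, and put $\Lambda=1/(48\gamma Kh)$.

\begin{theorem}\label{T:helm}
Assume \eqref{cond} for $\opL=1-\Delta$. There are $C_2,c_2>0$ such that the following holds if $L\ge C_2\log(1/h)$.

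(i) Let $\zeta\in\C$ satisfy $1+|\zeta|\le c_2(Kh)^{-2}$ and $\eta=\eta(\zeta)\ge2^{-L}$. Then
$$\|(\M_0-\zeta)^{-1}\|_{2\to2}\lesssim1/\eta .$$
If $(-\Delta-\zeta)u=f\in H^t$ with $t>d/2$, and $(\M_0-\zeta)\tilde u=f|_X$, then
$$\|u-\tilde u\|_X\lesssim(2/3)^L\|u\|_0+K^2\eta^{-1}|f-P_\Lambda f|_{t,h}.$$

(ii) If $2+\lambda_\ell\le c_2(Kh)^{-2}$, then exactly $\dim\mathcal H_\ell$ eigenvalues of $\M_0$, counted with algebraic multiplicity, lie within $2^{-L}$ of $\lambda_\ell$.
\end{theorem}

\begin{proof}
\emph{Low frequencies.} We first show that
\begin{equation}\label{band}
\|\M_0p+\Delta p\|_X\le3^{-L}\|p\|_0\qquad(p\in\Pi_\Lambda).
\end{equation}
If $\Lambda\le L$ the left side vanishes. Otherwise put $r_0=L/(2\Lambda)<1/2$. A point $x\in\C^{d+1}$ with $x\cdot x=1$ has the form $\cos(i\theta)e_1+\sin(i\theta)e_2$, with $\theta$ real and $e_1,e_2$ real and orthonormal. The growth bound for trigonometric polynomials therefore gives $|p(x)|\le e^{\Lambda|\operatorname{Im}x|}\|p\|_\infty$. On the complex ball $|y|<r_0$ of any chart we have $|\operatorname{Im}x|\le2r_0$. So $p$ is $(r_0,e^L\|p\|_\infty)$-analytic.

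Now $2\gamma R/r_0=1/12$ and $\sqrt\omega\le K^m\le h^{-m}$. Theorem \ref{T:conv}(ii) and Nikolskii's inequality bound the left side of \eqref{band} by $Ch^{-m-2-d/2}4^{-L}\|p\|_0$. This proves \eqref{band} for large $C_2$.

\emph{Proof of (i).} We construct an approximate right inverse. Given $v\in\C^X$, Theorem \ref{T:main} provides a unique $s\in S(X)$ with $(\M_0+1)s=v$, and $\|s\|_*\lesssim\|v\|_X$. Put
$$s'=P_\Lambda s,\qquad s''=s-s',\qquad p=(-\Delta-\zeta)^{-1}(1-\Delta)s'\in\Pi_\Lambda,$$
and define $\mathbf T(\zeta)v=(p+s'')|_X$. By \eqref{MZ} and \eqref{samp},
$$\|p\|_X\lesssim\|p\|_0\lesssim\eta^{-1}\|v\|_X,\qquad\|s''\|_X\lesssim\Lambda^{-2}\|s\|_2+h^{m+1}\|s\|_{m+1}\lesssim\delta^2\|v\|_X .$$
As $\eta\le|\zeta|\le c_2\delta^{-2}$, this gives $\|\mathbf T(\zeta)\|_{2\to2}\lesssim1/\eta$. By the definition of $p$,
$$(\M_0-\zeta)\mathbf T(\zeta)v-v=(\M_0+\Delta)(p-s')-(1+\zeta)s''\quad\text{on }X .$$
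By \eqref{band}, the right side has norm at most $C\bigl(3^{-L}(1+\eta^{-1})+c_2\bigr)\|v\|_X$. So, for large $C_2$ and small $c_2$,
\begin{equation}\label{neumann}
\|(\M_0-\zeta)\mathbf T(\zeta)-\mathrm{Id}\|_{2\to2}\le1/2 .
\end{equation}
The matrices are square, so the resolvent bound follows.

The error is $u|_X-\tilde u=(\M_0-\zeta)^{-1}(\M_0u+\Delta u)|_X$. By \eqref{band}, the contribution of $P_\Lambda u$ is $\lesssim\eta^{-1}3^{-L}\|u\|_0\le(2/3)^L\|u\|_0$. Let $u''=u-P_\Lambda u$ and $f''=f-P_\Lambda f$. For small $c_2$ we have $|\zeta|\le\Lambda^2/2$, and hence $\delta^{-2}|u''|_{t,h}+|\Delta u''|_{t,h}\lesssim|f''|_{t,h}$. Since $\|\M_0\|_{2\to2}\lesssim h^{-2}$, \eqref{samp} gives $\|\M_0u''+\Delta u''\|_X\lesssim K^2|f''|_{t,h}$. This proves (i).

\emph{Proof of (ii).} Part (i) applies on the circle $|\zeta-\lambda_\ell|=2^{-L}$. Inside it, $\mathbf T(\zeta)$ is holomorphic apart from at most a simple pole at $\lambda_\ell$, whose residue has rank at most $\dim\mathcal H_\ell$. So $\det\mathbf T$ has a pole of at most that order. By \eqref{neumann}, the product $\det(\M_0-\zeta)\det\mathbf T(\zeta)$ has winding number zero on the circle. Hence at most $\dim\mathcal H_\ell$ eigenvalues lie inside.

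Conversely, let $\mathbf P$ be the Riesz projector of $\M_0$ for this circle. Let $p\in\mathcal H_\ell$ and $v=p|_X$. We have $\ell\le\Lambda\le c_*/h$, after decreasing $c_2$ and increasing $C_0$ if necessary. So $\|v\|_X\sim\|p\|_0$ by \eqref{MZ}. Integrate the identity
$$(\zeta-\M_0)^{-1}v=\frac{v+(\zeta-\M_0)^{-1}(\M_0-\lambda_\ell)v}{\zeta-\lambda_\ell}$$
over the circle. By (i) and \eqref{band}, $\|\mathbf Pv-v\|_X\lesssim(2/3)^L\|v\|_X$. For large $C_2$, the map $p\mapsto\mathbf P(p|_X)$ is therefore injective, and $\mathbf P$ has rank at least $\dim\mathcal H_\ell$.
\end{proof}

For overlapped stencils with $n\sim L^d$, part (ii) accounts for at least $cN$ eigenvalues when $N$ is large, and part (i) excludes spurious eigenvalues in the same range. Next, let $\zeta=k^2$ be large, with $\eta(k^2)$ bounded below by a fixed negative power of $k$. Then one may take $h\sim1/k$ and $L\sim\log k$. The discrete resolvent is bounded by a constant times the exact one, and the error is governed by how well $f$ is resolved, up to a relative error $C(2/3)^L$. A fixed number of nodes per wavelength thus suffices, with $\mathcal O((\log k)^d)$ nonzero entries in each row.

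\begin{thebibliography}{99}\small
\bibitem{AW} D.~N. Arnold and W.~L. Wendland, On the asymptotic convergence of collocation methods, \emph{Math. Comp.} 41 (1983).
\bibitem{BS} I. Babu\v{s}ka and M. Suri, The optimal convergence rate of the $p$-version of the finite element method, \emph{SIAM J. Numer. Anal.} 24 (1987).
\bibitem{BH} B.~J.~C. Baxter and S. Hubbert, Radial basis functions for the sphere, in \emph{Recent Progress in Multivariate Approximation}, Birkh\"auser, 2001.
\bibitem{Bay} V. Bayona, An insight into RBF-FD approximations augmented with polynomials, \emph{Comput. Math. Appl.} 77 (2019).
\bibitem{BFFB} V. Bayona, N. Flyer, B. Fornberg and G.~A. Barnett, On the role of polynomials in RBF-FD approximations: II. Numerical solution of elliptic PDEs, \emph{J. Comput. Phys.} 332 (2017).
\bibitem{KP} A. Cattaneo, M.~K. Ballard, R.~M. Kirby, G.~B. Wright and V. Shankar, KernelPack-JAX: a meshless differentiable GPU framework for node generation and forward and inverse PDE problems, arXiv:2610.25484.
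\bibitem{CR} D. Coppersmith and T.~J. Rivlin, The growth of polynomials bounded at equally spaced points, \emph{SIAM J. Math. Anal.} 23 (1992).
\bibitem{DX} F. Dai and Y. Xu, \emph{Approximation Theory and Harmonic Analysis on Spheres and Balls}, Springer, 2013.
\bibitem{Dav} O. Davydov, Error bounds for a least squares meshless finite difference method on closed manifolds, arXiv:1910.03359.
\bibitem{EHNRW} W. Erb, T. Hangelbroek, F.~J. Narcowich, C. Rieger and J.~D. Ward, Highly localized RBF Lagrange functions for finite difference methods on spheres, arXiv:2302.08470.
\bibitem{HNW10} T. Hangelbroek, F.~J. Narcowich and J.~D. Ward, Kernel approximation on manifolds I: bounding the Lebesgue constant, \emph{SIAM J. Math. Anal.} 42 (2010).
\bibitem{HNW25} T. Hangelbroek, F.~J. Narcowich and J.~D. Ward, Extending data to improve stability and error estimates using asymmetric Kansa-like methods to solve PDEs, arXiv:2507.15137.
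\bibitem{HRW} T. Hangelbroek, C. Rieger and G.~B. Wright, Spectral stability and perturbation results for kernel differentiation matrices on the sphere, arXiv:2311.06982.
\bibitem{IT} K.~G. Ivanov and V. Totik, Fast decreasing polynomials, \emph{Constr. Approx.} 6 (1990).
\bibitem{MS} J.~M. Melenk and S. Sauter, Convergence analysis for finite element discretizations of the Helmholtz equation with Dirichlet-to-Neumann boundary conditions, \emph{Math. Comp.} 79 (2010).
\bibitem{MNW} H.~N. Mhaskar, F.~J. Narcowich and J.~D. Ward, Spherical Marcinkiewicz--Zygmund inequalities and positive quadrature, \emph{Math. Comp.} 70 (2001).
\bibitem{Mir} D. Mirzaei, The direct radial basis function partition of unity (D-RBF-PU) method for solving PDEs, arXiv:2009.07175.
\bibitem{NPW} F.~J. Narcowich, P. Petrushev and J.~D. Ward, Localized tight frames on spheres, \emph{SIAM J. Math. Anal.} 38 (2006).
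\bibitem{PT} T.~D. Pham and T. Tran, Strongly elliptic pseudodifferential equations on the sphere with radial basis functions, arXiv:1311.6580.
\bibitem{Rak} E.~A. Rakhmanov, Bounds for polynomials with a unit discrete norm, \emph{Ann. of Math.} 165 (2007).
\bibitem{Sh} V. Shankar, The overlapped radial basis function-finite difference (RBF-FD) method: a generalization of RBF-FD, \emph{J. Comput. Phys.} 342 (2017).
\bibitem{Tay} M.~E. Taylor, \emph{Pseudodifferential Operators}, Princeton University Press, 1981.
\bibitem{TLH} I. Tominec, E. Larsson and A. Heryudono, A least squares radial basis function finite difference method with improved stability properties, \emph{SIAM J. Sci. Comput.} 43 (2021).
\bibitem{Wend} H. Wendland, \emph{Scattered Data Approximation}, Cambridge University Press, 2005.
\end{thebibliography}
\end{document}
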